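\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\cl}{\mathsf{cl}}
\newcommand{\ran}{\mathsf{ran}}
\newcommand{\cof}{\mathsf{cof}}
\newcommand{\addm}{\mathsf{add(meager)}}
\newcommand{\covm}{\mathsf{cov(meager)}}
\newcommand{\Gd}{\mathsf{G_\delta}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZFDC}{\mathsf{ZF}+\mathsf{DC}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\bbbb}{\mathfrak{b}}
\newcommand{\cccc}{\mathfrak{c}}
\newcommand{\dddd}{\mathfrak{d}}
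\newcommand{\tttt}{\mathfrak{t}}
\newcommand{\re}{\upharpoonright}
\newcommand{\Inf}{[\omega]^\omega}

\begin{document}

\title{Free sets that are homeomorphic to filters}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Given countably many meager relations on a crowded Polish space $X$, we construct a homeomorphism from $\Inf$ onto a dense $\Gd$ subspace of $X$ that maps every centered family to a free set. In particular, every filter is homeomorphic to a dense free set. We then show that, if there is a non-meager $\Pp$-filter, any collection of fewer than $\covm$ meager relations on a Polish space admits a dense completely Baire free set. This conclusion was known under $\dddd=\cccc$. It now follows that its failure has large cardinal strength. Medini, Repov\v{s} and Zdomskyy asked whether the countable case is a theorem of $\ZFC$, and we prove that both cases are equivalent to the existence of a dense completely Baire independent family. Finally, we show that their theorem on dense Baire free sets is equivalent over $\ZFDC$ to the existence of a non-meager filter.
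\end{abstract}

\maketitle

\section{Introduction}

All spaces in this article are separable and metrizable. We call a non-empty space \emph{crowded} when none of its points is isolated. A \emph{relation} on a space $X$ is a subset $R$ of a finite power $X^n$, where $n\geq 1$. We denote this exponent by $n_R$, and we call $R$ meager, closed or nowhere dense when it has that property in $X^n$. Given a collection $\RR$ of relations on $X$, a set $F\subseteq X$ is \emph{$\RR$-free} if no injective tuple of elements of $F$ belongs to a member of $\RR$. A space is \emph{Baire} if the empty set is its only meager open subset, and \emph{completely Baire} if all of its closed subspaces are Baire.

By a classical theorem of Kuratowski and Mycielski (see \cite{kuratowski}, \cite{mycielski} or \cite[Theorem 19.1]{kechris}), countably many meager relations on a crowded Polish space always admit a free copy of $2^\omega$. In general, one cannot find a free set that is both dense and completely metrizable, because such a set would be comeager. Complete Baireness is the natural substitute for complete metrizability, and the two notions agree for coanalytic spaces (see \cite[Corollary 21.21]{kechris}). The best results in this direction were obtained in \cite{mrz}. The first of them extends a theorem of Banakh and Zdomskyy \cite{bz} on a single binary relation.

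\begin{theorem}[Medini, Repov\v{s}, Zdomskyy]\label{old}
Let $X$ be a Polish space, and let $\RR$ be a collection of meager relations on $X$.
\begin{enumerate}
\item\label{oldbaire} If $\RR$ is countable, then $X$ has a dense Baire $\RR$-free subspace.
\item\label{oldcb} If $\dddd=\cccc$ and $|\RR|<\covm$, then $X$ has a dense completely Baire $\RR$-free subspace.
\end{enumerate}
\end{theorem}

The proof of $(\ref{oldcb})$ adds one point at a time for $\cccc$ steps, and it needs fewer than $\dddd$ points to have been chosen at each step. This led to the following problem (see \cite[Question 3]{mrz}).

\begin{question}[Medini, Repov\v{s}, Zdomskyy]\label{mainquestion}
Does $\ZFC$ prove that countably many meager relations on a crowded Polish space always admit a dense completely Baire free set?
\end{question}

Our main result is Theorem \ref{main}. It shows that, for the purpose of finding free sets, the relations ``$x_0\cap\cdots\cap x_{n-1}$ is finite'' on $\Inf$ are universal. More precisely, given countably many meager relations on a crowded Polish space $X$, one can identify a dense $\Gd$ subspace of $X$ with $\Inf$ in such a way that \emph{every} centered family becomes free. Hence every filter is homeomorphic to a dense free set, and the topological theory of filters can be applied directly to free sets. For example, for crowded $X$, any ultrafilter yields part $(\ref{oldbaire})$ of Theorem \ref{old}. Together with a version for uncountably many relations, this gives the following results.
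\begin{itemize}
\item In part $(\ref{oldcb})$ of Theorem \ref{old}, the assumption $\dddd=\cccc$ can be replaced by the existence of a non-meager $\Pp$-filter (Theorems \ref{maincb} and \ref{maincbpolish}). So the conclusion holds whenever $\dddd<\aleph_\omega$, and it can only fail if there is an inner model with a large cardinal.
\item In $\ZFC$, the statement in Question \ref{mainquestion} is equivalent to its instance for independent families, and also to its extension to fewer than $\covm$ relations (Theorem \ref{equivalent}).
\item Over $\ZFDC$, part $(\ref{oldbaire})$ of Theorem \ref{old} is equivalent to the existence of a non-meager filter (Theorem \ref{choice} and Section 7).
\end{itemize}
We do not settle Question \ref{mainquestion} outright. By the first of these results, a negative answer would also solve the long-standing problem of Just, Mathias, Prikry and Simon \cite{jmps} on the existence of non-meager $\Pp$-filters in $\ZFC$.

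The proof builds on two known ideas. One is the Cantor scheme from the usual proof of the Kuratowski--Mycielski theorem. The other, which comes from \cite{bz} and \cite{mrz}, is to require generic behavior only on a set of stages that belongs to a filter. In those articles, the required behavior depends on a label, and the free set is obtained by selecting one point for each label. In our construction, the behavior required of a point is determined by its own initial segments. No selection is needed, and this is why the topology of the filter is preserved.

\section{More notation and terminology}

Subsets of $\omega$ are regarded as points of $2^\omega$ in the usual way. Thus the set $\Inf$ of infinite subsets of $\omega$ is a dense Polish subspace of $2^\omega$. The sets
$$
[s]=\{a\in\Inf:a\re|s|=s\}
$$
for $s\in 2^{<\omega}$ are non-empty and form a base for $\Inf$. We write $a\subseteq^\ast b$ when $a\setminus b$ is finite. We view $n$-tuples as functions with domain $n$. So, given $x\in(\Inf)^n$ and $h:\Inf\longrightarrow X$, we have $h\circ x\in X^n$. We abbreviate $\bigcap_{k\in n}x(k)$ by $\bigcap x$.

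A \emph{dense embedding} is a homeomorphism onto a dense subspace. The range of a dense embedding of $\Inf$ into a Polish space is automatically a $\Gd$ set (see \cite[Theorem 3.11]{kechris}).

A family $\Aa\subseteq\Inf$ is \emph{centered} if each of its non-empty finite subfamilies has infinite intersection. A \emph{filter} is a subset of $\Inf$ that contains the cofinite sets and is closed under supersets and finite intersections. In particular, filters are centered and dense in $\Inf$. A filter $\FF$ is a \emph{$\Pp$-filter} if for every countable $\CC\subseteq\FF$ there is $a\in\FF$ such that $a\subseteq^\ast b$ for all $b\in\CC$. When we call a family of subsets of $\omega$ meager, we mean that it is meager in $2^\omega$.

Our reference for cardinal invariants is \cite{blass}. Apart from $\tttt$, $\bbbb$ and $\dddd$, we will use the following two.
\begin{itemize}
\item $\addm$ is the least number of meager subsets of $2^\omega$ whose union is not meager.
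\item $\covm$ is the least number of meager sets needed to cover $2^\omega$.
\end{itemize}
Their values do not change if $2^\omega$ is replaced by another crowded Polish space. Since an isolated point belongs to no meager set, it follows that no non-empty Polish space is covered by fewer than $\covm$ meager sets. We will also need the standard facts
$$
\addm=\min\{\bbbb,\covm\}\quad\text{and}\quad\covm\leq\dddd
$$
from \cite[Section 5]{blass}, and the following characterization (see \cite[Corollary 1.9.13]{vanmill}).

\begin{theorem}[Hurewicz]\label{hurewicz}
A space is completely Baire if and only if none of its closed subspaces is homeomorphic to $\QQQ$.
\end{theorem}

\section{Preliminaries on non-meager $\Pp$-filters}

Nothing in this section is new. The first result is part of \cite[Th\'eor\`eme 21]{talagrand} (see also \cite[Proposition 9.4]{blass}), and the second is \cite[Theorem 1.2]{marciszewski} (see also \cite[Theorem 10]{kmz}).

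\begin{theorem}[Talagrand]\label{talagrand}
A filter $\FF$ is meager if and only if there are natural numbers $k_0<k_1<\cdots$ such that each element of $\FF$ meets $[k_n,k_{n+1})$ for all but finitely many $n$.
\end{theorem}

\begin{theorem}[Marciszewski]\label{marciszewski}
A filter is completely Baire if and only if it is a non-meager $\Pp$-filter.
\end{theorem}

The existence of a non-meager $\Pp$-filter is a very weak assumption, as the next theorem shows (see \cite{jmps} and \cite[Section 4.4.C]{bj}). Here $\cof([\dddd]^\omega)$ is the least size of a family of countable subsets of $\dddd$ that is cofinal with respect to inclusion. It equals $\dddd$ when $\dddd<\aleph_\omega$ and when $\dddd=\cccc$.

\begin{theorem}\label{existence}
Each of the assumptions $\tttt=\bbbb$, $\bbbb<\dddd$ and $\cof([\dddd]^\omega)=\dddd$ implies that there exists a non-meager $\Pp$-filter. If all $\Pp$-filters are meager, then there is an inner model with a large cardinal.
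\end{theorem}

In the case $\bbbb<\dddd$, we will need to know how many generators the filter has. For this reason, we recall the standard construction.

\begin{lemma}\label{tower}
Assume that $\bbbb<\dddd$. Then there exists $\PP\subseteq\Inf$ such that $|\PP|\leq\bbbb$ and
$$
\FF=\{a\subseteq\omega:P\subseteq^\ast a\text{ for some }P\in\PP\}
$$
is a non-meager $\Pp$-filter.
\end{lemma}
\begin{proof}
Fix an unbounded $\leq^\ast$-increasing sequence $\langle f_\alpha:\alpha\in\bbbb\rangle$ of increasing elements of $\omega^\omega$. This sequence is not dominating, so there is an increasing $g\in\omega^\omega$ such that each
$$
P_\alpha=\{n\in\omega:f_\alpha(n)\leq g(n)\}
$$
is infinite. Let $\PP=\{P_\alpha:\alpha\in\bbbb\}$. Since $P_\beta\subseteq^\ast P_\alpha$ whenever $\alpha\leq\beta$, and $\bbbb$ has uncountable cofinality, $\FF$ is a $\Pp$-filter.

Suppose that $\FF$ is meager, and let $k_0<k_1<\cdots$ be given by Theorem \ref{talagrand}. Fix $\alpha\in\bbbb$. For every sufficiently large $n$, there is $m\in P_\alpha\cap[k_n,k_{n+1})$. Since $n\leq k_n\leq m$, we have
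$$
f_\alpha(n)\leq f_\alpha(m)\leq g(m)\leq g(k_{n+1}).
$$
Thus the function $n\mapsto g(k_{n+1})$ eventually dominates every $f_\alpha$, which is a contradiction.
\end{proof}

\section{From centered families to free sets}

Throughout this section, $X$ is a crowded Polish space. We fix a compatible complete metric on $X$, and a countable base $\BB$ consisting of non-empty sets. Our goal is to prove Theorem \ref{main} and its companion, Theorem \ref{maincov}. Both rest on Lemma \ref{step}, which will be proved last.

Given $\ell\leq\omega$, a \emph{scheme of height $\ell$} is a family $\sigma=\langle U_s:s\in 2^{<\omega}\text{ and }|s|\leq\ell\rangle$ of non-empty open subsets of $X$ such that $U_\varnothing=X$ and the following conditions hold whenever $|s|<\ell$:
\begin{enumerate}
\item[(S1)] $U_{s^\frown 1}$ belongs to $\BB$ and has diameter at most $2^{-|s|}$.
\item[(S2)] $\cl(U_{s^\frown 1})\subseteq U_s$.
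\item[(S3)] $U_{s^\frown 0}=U_s\setminus\cl(U_{s^\frown 1})$.
\end{enumerate}
The two successors play different roles. The set $U_{s^\frown 1}$ is a small piece of $U_s$ that we get to choose, while $U_{s^\frown 0}$ keeps all the rest, except for the boundary of that piece. Since the boundary of an open set is nowhere dense, induction gives the following fact:
\begin{enumerate}
\item[$(\ast)$] For each finite $j\leq\ell$, the sets $U_s$ for $s\in 2^j$ are pairwise disjoint, and their union is dense in $X$.
\end{enumerate}

We say that $\sigma$ \emph{enters} a set $W$ if $U_s\subseteq W$ for some $s$. Given $j<\ell$ and a relation $C$ on $X$ with $n=n_C$, we say that $\sigma$ \emph{avoids $C$ at $j$} if
$$
C\cap\prod_{k\in n}U_{{s_k}^\frown 1}=\varnothing
$$
whenever $s_0,\ldots,s_{n-1}$ are distinct elements of $2^j$.

\begin{lemma}\label{step}
Let $\sigma$ be a scheme of height $j<\omega$, let $\CC$ be a finite collection of closed nowhere dense relations on $X$, and let $W\in\BB$. Then $\sigma$ extends to a scheme of height $j+1$ that enters $W$ and avoids every element of $\CC$ at $j$.
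\end{lemma}

\begin{lemma}\label{embedding}
Let $\sigma$ be a scheme of height $\omega$ that enters every element of $\BB$. Then there exists a dense embedding $h:\Inf\longrightarrow X$ with the following property. If $C$ is a relation on $X$, the tuple $x\in(\Inf)^{n_C}$ is injective, and $\sigma$ avoids $C$ at infinitely many $j\in\bigcap x$, then $h\circ x\notin C$.
\end{lemma}
\begin{proof}
Let $a\in\Inf$. The sets $U_{a\re j}$ decrease as $j$ increases. If $j\in a$, then $\cl(U_{a\re(j+1)})$ is a subset of $U_{a\re j}$ of diameter at most $2^{-j}$. Since $a$ is infinite and the metric is complete, the set
$$
\bigcap_{j\in\omega}U_{a\re j}=\bigcap_{j\in a}\cl(U_{a\re(j+1)})
$$
has exactly one element. Let $h(a)$ be this element.

By $(\ast)$, we have $h(a)\in U_s$ if and only if $a\in[s]$. It follows that $h$ is injective, and that it maps each $[s]$ onto the relatively open subset $U_s\cap\ran(h)$ of its range. Given $j\in a$, the image of the neighborhood $[a\re(j+1)]$ of $a$ has diameter at most $2^{-j}$, so $h$ is continuous at $a$. Therefore $h$ is a homeomorphism onto its range. Each $U_s$ meets $\ran(h)$, because $[s]\neq\varnothing$. Since $\sigma$ enters every element of $\BB$, this shows that $\ran(h)$ is dense.

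Now let $C$ and $x$ be as in the statement, and set $n=n_C$. Pick $j\in\bigcap x$ such that $\sigma$ avoids $C$ at $j$, and so large that the sequences $s_k=x(k)\re j$ for $k\in n$ are distinct. Since $j\in x(k)$, we have $x(k)\re(j+1)={s_k}^\frown 1$ for each $k$. Hence $h\circ x$ belongs to $\prod_{k\in n}U_{{s_k}^\frown 1}$, which is disjoint from $C$.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a crowded Polish space, and let $\RR$ be a countable collection of meager relations on $X$. Then there exists a dense embedding $h:\Inf\longrightarrow X$ such that $h\circ x\notin R$ whenever $R\in\RR$, the tuple $x\in(\Inf)^{n_R}$ is injective, and $\bigcap x$ is infinite. In particular, $h[\Aa]$ is $\RR$-free for every centered family $\Aa$.
\end{theorem}
\begin{proof}
Fix closed nowhere dense relations $C_i$ on $X$ for $i\in\omega$ such that each $R\in\RR$ is covered by those $C_i$ for which $n_{C_i}=n_R$. Write $\BB=\{W_j:j\in\omega\}$. By applying Lemma \ref{step} recursively, we obtain a scheme $\sigma$ of height $\omega$ that enters every $W_j$, and avoids $C_i$ at $j$ whenever $i\leq j$. Let $h$ be given by Lemma \ref{embedding}.

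Let $x\in(\Inf)^n$ be injective, and assume that $\bigcap x$ is infinite. Each $C_i$ is avoided at all but finitely many $j$, hence at infinitely many $j\in\bigcap x$. So $h\circ x\notin C_i$ whenever $n_{C_i}=n$, and the desired conclusion follows.
\end{proof}

The conclusion of Theorem \ref{main} characterizes meagerness. Indeed, the injective tuples with infinite intersection form a dense $\Gd$ subset of $(\Inf)^n$. Given a dense embedding $h$, the image of this set under $x\mapsto h\circ x$ is a dense Polish subspace of $X^n$, so every relation disjoint from it is meager.

\begin{corollary}\label{add}
Let $X$ be a crowded Polish space, and let $\RR$ be a collection of fewer than $\addm$ meager relations on $X$. Then every centered family that is dense in $2^\omega$ is homeomorphic to a dense $\RR$-free subspace of $X$. In particular, this holds for every filter.
\end{corollary}
\begin{proof}
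For each $n\geq 1$, the union of all $R\in\RR$ with $n_R=n$ is a meager subset of $X^n$. Let $h$ be obtained by applying Theorem \ref{main} to these unions. If $\Aa$ is centered and dense, then $h[\Aa]$ is $\RR$-free, dense in $X$, and homeomorphic to $\Aa$.
\end{proof}

For larger collections of relations, we restrict the intersections that are allowed.

\begin{theorem}\label{maincov}
Let $X$ be a crowded Polish space, let $\RR$ be a collection of meager relations on $X$, and let $\PP\subseteq\Inf$. Assume that $|\RR|<\covm$ and $|\PP|<\covm$. Then there exists a dense embedding $h:\Inf\longrightarrow X$ such that $h\circ x\notin R$ whenever $R\in\RR$, the tuple $x\in(\Inf)^{n_R}$ is injective, and $P\subseteq^\ast\bigcap x$ for some $P\in\PP$.
\end{theorem}
\begin{proof}
Since $\covm$ is uncountable, we can assume that the elements of $\RR$ are closed and nowhere dense. Let $\Sigma$ be the set of all schemes of height $\omega$. A scheme is determined by the function $s\mapsto U_{s^\frown 1}$, so we can view $\Sigma$ as a subspace of $\BB^{2^{<\omega}}$, where $\BB$ is discrete. Each requirement in the definition of a scheme involves finitely many coordinates, hence $\Sigma$ is closed. By Lemma \ref{step}, every scheme of finite height extends to an element of $\Sigma$. Thus $\Sigma$ is a non-empty Polish space. It has a base consisting of the sets of all extensions of a given scheme of finite height.

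Given $W\in\BB$, $R\in\RR$, $P\in\PP$ and $m\in\omega$, consider the following sets:
\begin{itemize}
\item $D_W=\{\sigma\in\Sigma:\sigma\text{ enters }W\}$.
\item $D_{R,P,m}=\{\sigma\in\Sigma:\sigma\text{ avoids }R\text{ at some }j\in P\text{ with }j\geq m\}$.
\end{itemize}
These sets are open, and $D_W$ is dense by Lemma \ref{step}. To see that $D_{R,P,m}$ is dense, take a scheme of finite height $\ell$, and pick $j\in P$ with $j\geq\max\{\ell,m\}$. Extend the scheme arbitrarily to height $j$, then use Lemma \ref{step} to avoid $R$ at $j$.

We have defined fewer than $\covm$ dense open sets, so some $\sigma\in\Sigma$ belongs to all of them. Let $h$ be given by Lemma \ref{embedding}. If $R$, $x$ and $P$ are as in the statement, then $\sigma$ avoids $R$ at infinitely many elements of $P$, hence at infinitely many elements of $\bigcap x$. Therefore $h\circ x\notin R$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{step}]
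By $(\ast)$, there is $t\in 2^j$ such that $U_t\cap W\neq\varnothing$. Set $V_t=U_t\cap W$, and $V_s=U_s$ for all other $s\in 2^j$. We will shrink these non-empty open sets finitely many times.

There are only finitely many pairs consisting of a relation $C\in\CC$ and an injective tuple $(s_0,\ldots,s_{n-1})$ of elements of $2^j$, where $n=n_C$. Consider them one after the other. Given such a pair, the set $\left(\prod_{k\in n}V_{s_k}\right)\setminus C$ is open and non-empty, so it contains a product of non-empty open sets. Replace each $V_{s_k}$ by the corresponding factor of this product. This is possible because the $s_k$ are distinct. The product will remain disjoint from $C$ when its factors are shrunk at later steps.

When this process is over, use the fact that $X$ is crowded to pick distinct points $y_s,z_s\in V_s$ for each $s\in 2^j$. Choose $U_{s^\frown 1}\in\BB$ of diameter at most $2^{-j}$ such that
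$$
y_s\in U_{s^\frown 1}\subseteq\cl(U_{s^\frown 1})\subseteq V_s\setminus\{z_s\}.
$$
Define $U_{s^\frown 0}$ by (S3). This set is non-empty because it contains $z_s$, so we have obtained a scheme of height $j+1$. It avoids every $C\in\CC$ at $j$ by the choice of the sets $V_s$, and it enters $W$ because $U_{t^\frown 1}\subseteq W$.
\end{proof}

\section{Dense completely Baire free sets}

Corollary \ref{add} applies to every filter, but only to fewer than $\addm$ relations. Theorem \ref{maincov} handles more relations, but it requires a filter with few generators. The next result shows that such a filter is available whenever it is needed.

\begin{proposition}\label{gap}
Assume that $\addm<\covm$. Let $X$ be a crowded Polish space, and let $\RR$ be a collection of fewer than $\covm$ meager relations on $X$. Then $X$ has a dense $\RR$-free subspace that is homeomorphic to a non-meager $\Pp$-filter.
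\end{proposition}
\begin{proof}
Since $\addm=\min\{\bbbb,\covm\}$, our assumption yields $\bbbb<\covm\leq\dddd$. Let $\PP$ and $\FF$ be given by Lemma \ref{tower}. Then $|\PP|<\covm$, so we can apply Theorem \ref{maincov} to $\RR$ and $\PP$, obtaining a dense embedding $h$. If $x$ is a finite tuple of elements of $\FF$, then $\bigcap x\in\FF$, hence $P\subseteq^\ast\bigcap x$ for some $P\in\PP$. It follows that $h[\FF]$ is $\RR$-free. It is dense in $X$ because $\FF$ is dense in $\Inf$.
\end{proof}

\begin{theorem}\label{maincb}
Assume that there exists a non-meager $\Pp$-filter. Let $X$ be a crowded Polish space, and let $\RR$ be a collection of fewer than $\covm$ meager relations on $X$. Then $X$ has a subspace $F$ with the following properties:
\begin{itemize}
\item $F$ is dense and $\RR$-free.
\item $F$ is homeomorphic to a non-meager $\Pp$-filter.
\end{itemize}
In particular, $F$ is completely Baire.
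\end{theorem}
\begin{proof}
If $\addm=\covm$, apply Corollary \ref{add} to any non-meager $\Pp$-filter. Otherwise, apply Proposition \ref{gap}. The last assertion follows from Theorem \ref{marciszewski}.
\end{proof}

By Theorem \ref{existence}, we obtain the following.

\begin{corollary}\label{largecardinals}
The conclusion of Theorem \ref{maincb} holds under each of the assumptions $\tttt=\bbbb$, $\bbbb<\dddd$ and $\cof([\dddd]^\omega)=\dddd$. In particular, it holds if $\dddd<\aleph_\omega$. If it fails, then there is an inner model with a large cardinal.
\end{corollary}

This covers, for instance, the Sacks model and the random model, where $\omega_1=\dddd<\cccc$. As observed in \cite[Section 8]{mrz}, the bound on $|\RR|$ cannot be improved: a cover of $X$ by meager sets is a collection of unary relations with no non-empty free set.

The set $F$ given by Theorem \ref{maincb} also inherits the other topological properties of non-meager $\Pp$-filters. It is countable dense homogeneous by \cite{hgh}. Every countable crowded subspace of $F$ has a crowded subspace whose closure in $F$ is compact, by \cite[Theorem 10]{kmz}. Furthermore, $F^\omega$ is again homeomorphic to a non-meager $\Pp$-filter (see \cite[Section 3]{medini}), so it is completely Baire as well.

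\section{Applications to independent families}

Write $a^1=a$ and $a^0=\omega\setminus a$ for $a\subseteq\omega$. As in \cite[Section 6]{mrz}, consider the relations
$$
R_\nu=\left\{x\in(2^\omega)^n:\bigcap_{k\in n}x(k)^{\nu(k)}\text{ is finite}\right\}
$$
for $n\geq 1$ and $\nu\in 2^n$. An \emph{independent family} is a subset of $2^\omega$ that is free for all of them. For each $m\in\omega$, the tuples for which the above intersection is contained in $m$ form a closed nowhere dense set, so each $R_\nu$ is meager. Hence Corollary \ref{add} has the following special case.

\begin{theorem}\label{independent}
Every filter is homeomorphic to an independent family that is dense in $2^\omega$.
\end{theorem}

On the other hand, every independent family is centered. So Theorem \ref{main} can be used to transfer a single independent family to all other free set problems.

\begin{theorem}\label{equivalent}
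The following statements are equivalent:
\begin{enumerate}
\item\label{eqcentered} There is a non-meager centered family that is completely Baire.
\item\label{eqindependent} There is a completely Baire independent family that is dense in $2^\omega$.
\item\label{eqcountable} Every countable collection of meager relations on a crowded Polish space admits a dense completely Baire free set.
\item\label{eqcov} Every collection of fewer than $\covm$ meager relations on a crowded Polish space admits a dense completely Baire free set.
\end{enumerate}
All of them hold if there exists a non-meager $\Pp$-filter.
\end{theorem}
\begin{proof}
The implication $(\ref{eqcov})\rightarrow(\ref{eqcountable})$ is trivial, and $(\ref{eqcountable})\rightarrow(\ref{eqindependent})$ follows by considering the relations $R_\nu$. The implication $(\ref{eqindependent})\rightarrow(\ref{eqcentered})$ holds because a dense Baire subspace of $2^\omega$ is non-meager.

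To prove $(\ref{eqcentered})\rightarrow(\ref{eqcov})$, let $\Aa$ witness $(\ref{eqcentered})$. Since $\Aa$ is not nowhere dense, there is $s\in 2^{<\omega}$ such that $\Aa\cap[s]$ is dense in $[s]$. This set is closed in $\Aa$, hence completely Baire. The map
$$
a\mapsto\{i\in\omega:i+|s|\in a\}
$$
is a homeomorphism from $[s]$ onto $\Inf$ that sends centered families to centered families. So the image $\Aa'$ of $\Aa\cap[s]$ is centered, completely Baire, and dense in $2^\omega$. If $\addm=\covm$, then $(\ref{eqcov})$ follows by applying Corollary \ref{add} to $\Aa'$. Otherwise, it follows from Proposition \ref{gap} and Theorem \ref{marciszewski}.

The final assertion is a consequence of Theorem \ref{maincb}.
\end{proof}

Banakh and Zdomskyy pointed out in \cite{bz} that some form of the Axiom of Choice is needed to obtain non-meager free sets. Our construction shows exactly how much is needed. Here $\mathsf{DC}$ denotes the Axiom of Dependent Choices.

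\begin{theorem}\label{choice}
The following statements are equivalent over $\ZFDC$:
\begin{enumerate}
\item\label{chfilter} There is a non-meager filter.
\item\label{chfree} Every countable collection of meager relations on a crowded Polish space admits a dense Baire free set.
\item\label{chindependent} There is a non-meager independent family.
\end{enumerate}
\end{theorem}
\begin{proof}
The proof of Theorem \ref{main} uses choice only to pick the sets $C_i$ and to carry out a recursion of length $\omega$. Hence it goes through in $\ZFDC$.

Let $\FF$ be a non-meager filter. If $\FF\cap[s]$ were meager for some $s$, then $\FF\cap[t]$ would be meager for every $t$ of the same length, because $\FF$ is invariant under finite modifications. This would make $\FF$ meager. It follows that $\FF$ is Baire. Given $h$ as in Theorem \ref{main}, the set $h[\FF]$ is therefore a dense Baire free set, which proves $(\ref{chfilter})\rightarrow(\ref{chfree})$.

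The implication $(\ref{chfree})\rightarrow(\ref{chindependent})$ follows by considering the relations $R_\nu$. Finally, a non-meager independent family is centered, so it is contained in the filter that it generates together with the cofinite sets. This proves $(\ref{chindependent})\rightarrow(\ref{chfilter})$.
\end{proof}

\section{Arbitrary Polish spaces}

Isolated points cause no additional difficulty. We deal with them by the reduction used in \cite{bz} (see also \cite[Section 7]{mrz}).

\begin{theorem}\label{maincbpolish}
Assume that there exists a non-meager $\Pp$-filter, or merely that the equivalent statements of Theorem \ref{equivalent} hold. Let $X$ be a Polish space, and let $\RR$ be a collection of fewer than $\covm$ meager relations on $X$. Then $X$ has a dense completely Baire $\RR$-free subspace.
\end{theorem}
\begin{proof}
Denote by $E$ the countable set of isolated points of $X$, and let $Y=X\setminus\cl(E)$. A tuple of elements of $E$ is isolated in the corresponding power of $X$, so it belongs to no meager relation. If $Y=\varnothing$, then the discrete subspace $E$ is as required. So assume that $Y\neq\varnothing$, in which case $Y$ is a crowded Polish space.

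Given $R\in\RR$, a non-empty $I\subseteq n_R$ and a function $p:n_R\setminus I\longrightarrow E$, let
$$
R_p=\{q\in Y^I:p\cup q\in R\}.
$$
The map $q\mapsto p\cup q$ is a homeomorphism from $Y^I$ onto an open subspace of $X^{n_R}$, hence $R_p$ is meager in $Y^I$. By listing $I$ in increasing order, we can view $R_p$ as a relation on $Y$. Let $\RR'$ be the collection of all these relations. Since $|\RR'|\leq\max\{|\RR|,\omega\}<\covm$, Theorem \ref{equivalent} gives a dense completely Baire $\RR'$-free subspace $F'$ of $Y$. Let $F=E\cup F'$, which is dense in $X$.

Suppose that some injective tuple $x$ of elements of $F$ belongs to some $R\in\RR$. Then $I=\{k\in n_R:x(k)\in F'\}$ is non-empty by the first paragraph. Setting $p=x\re(n_R\setminus I)$, we obtain $x\re I\in R_p$, contrary to the choice of $F'$. So $F$ is $\RR$-free.

Finally, a closed copy of $\QQQ$ in $F$ would have to miss $E$, so it would be a closed subspace of $F'$. Hence $F$ is completely Baire by Theorem \ref{hurewicz}.
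\end{proof}

For countable $\RR$, this reduction works in $\ZFDC$, and $E\cup F'$ is Baire whenever $F'$ is. So the word ``crowded'' can be omitted from Theorem \ref{choice} as well.

\section{Open questions}

By Theorem \ref{equivalent}, what remains of Question \ref{mainquestion} can be stated without mentioning relations at all.

\begin{question}
Does $\ZFC$ prove that there is a non-meager centered family that is completely Baire?
\end{question}

If ``centered family'' is replaced by ``filter'', this becomes the problem of Just, Mathias, Prikry and Simon, by Theorem \ref{marciszewski}. We have not been able to decide whether the two problems are different.

\begin{question}
Does the existence of a non-meager centered family that is completely Baire imply the existence of a non-meager $\Pp$-filter?
\end{question}

\begin{thebibliography}{99}

\bibitem{bz} T. Banakh, L. Zdomskyy. Non-meager free sets for meager relations on Polish spaces. \emph{Proc. Amer. Math. Soc.} \textbf{143} (2015), 2719--2724.

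\bibitem{bj} T. Bartoszy\'nski, H. Judah. \emph{Set theory. On the structure of the real line.} A K Peters, Wellesley, 1995.

\bibitem{blass} A. Blass. Combinatorial cardinal characteristics of the continuum. In: \emph{Handbook of set theory.} Springer, Dordrecht, 2010.

\bibitem{hgh} R. Hern\'andez-Guti\'errez, M. Hru\v{s}\'ak. Non-meager $P$-filters are countable dense homogeneous. \emph{Colloq. Math.} \textbf{130} (2013), 281--289.

\bibitem{jmps} W. Just, A. R. D. Mathias, K. Prikry, P. Simon. On the existence of large $p$-ideals. \emph{J. Symbolic Logic} \textbf{55} (1990), 457--465.

\bibitem{kechris} A. S. Kechris. \emph{Classical descriptive set theory.} Springer, New York, 1995.

\bibitem{kmz} K. Kunen, A. Medini, L. Zdomskyy. Seven characterizations of non-meager $\Pp$-filters. \emph{Fund. Math.} \textbf{231} (2015), 189--208.

\bibitem{kuratowski} K. Kuratowski. Applications of the Baire-category method to the problem of independent sets. \emph{Fund. Math.} \textbf{81} (1973), 65--72.

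\bibitem{marciszewski} W. Marciszewski. $P$-filters and hereditary Baire function spaces. \emph{Topology Appl.} \textbf{89} (1998), 241--247.

\bibitem{medini} A. Medini. Non-meager $\Pp$-filters, Miller-measurability, and a question of Hru\v{s}\'ak. Preprint (2026), arXiv:2601.17780.

\bibitem{mrz} A. Medini, D. Repov\v{s}, L. Zdomskyy. Non-meager free sets and independent families. \emph{Proc. Amer. Math. Soc.} \textbf{145} (2017), 4061--4073.

\bibitem{vanmill} J. van Mill. \emph{The infinite-dimensional topology of function spaces.} North-Holland, Amsterdam, 2001.

\bibitem{mycielski} J. Mycielski. Independent sets in topological algebras. \emph{Fund. Math.} \textbf{55} (1964), 139--147.

\bibitem{talagrand} M. Talagrand. Compacts de fonctions mesurables et filtres non mesurables. \emph{Studia Math.} \textbf{67} (1980), 13--43.

\end{thebibliography}

\end{document}
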